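\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\LL{{\mathcal L}}
\def\Cay{{\mathrm{Cay}}}

\title{Finiteness Theorems for Sporadic Cyclotomic\\ Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidt and White conjectured that exactly eleven cyclotomic strongly regular graphs are sporadic, that is, neither subfield examples nor semi-primitive. Every cyclotomic strongly regular graph of index $e$ determines an $(e,k,\lambda)$ subdifference set of a Singer difference set, with $k\le e/2$. We prove that, with finitely many exceptions, a sporadic example has both $e/k$ and $\lambda$ greater than $\exp(\log e/(\log\log e)^{13})$. The result is unconditional and uniform in the characteristic. In particular, only finitely many sporadic examples are of Hadamard type, as nine of the known eleven are, and only finitely many have a subdifference set with the parameters of any classical family. The proof uses Riesz products to find a Gauss sum of unusually small $p$-adic valuation.
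\end{abstract}

\section{Introduction}

We take for granted the basic theory of strongly regular graphs (srgs) and of difference sets, for which see \cite{BH} and \cite[Chapter 6]{BJL}. The graphs studied here are equivalent to two-weight irreducible cyclic codes. The translation between the two subjects is explained in \cite{MWX}.

Let $p$ be a prime and $q=p^f$, and let $e>1$ be a divisor of $(q-1)/(p-1)$. Fix a primitive element $\omega$ of $\F_q$ and put $C_i=\omega^i\langle\omega^e\rangle$ for $0\le i\le e-1$. In the Cayley graph $\Cay(\F_q,C_0)$, two elements of $\F_q$ are joined when their difference lies in $C_0$. If this graph is strongly regular, it is called a {\it cyclotomic srg} of index $e$. Two infinite families are known. In the {\it subfield examples}, $C_0$ is the multiplicative group of a subfield. In the {\it semi-primitive examples}, $-1$ lies in the subgroup $H=\langle p\rangle$ of $(\Z/e\Z)^\ast$. We call every other cyclotomic srg {\it sporadic}.

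A cyclotomic srg has two restricted eigenvalues. The classes $C_i$ that afford the less frequent one form a cyclic $(e,k,\lambda)$ difference set with $k\le e/2$, called the {\it subdifference set} of the graph. The quotient
\[
m=\frac{e-1}{k}
\]
is always an integer. The two nonzero weights of the associated code occur in the proportion $k:(e-k)$. When $m=2$, the subdifference set has Hadamard parameters, and we say that the graph is of {\it Hadamard type}.

\begin{conjecture}\label{con:SW}{\em (\cite{SW})}
The only sporadic cyclotomic srgs are those of Table~\ref{Tab1}.
\end{conjecture}

\begin{table}[h]
\caption{The known sporadic examples and their subdifference sets}
\label{Tab1}
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
e&11&19&35&37&43&67&107&133&163&323&499\\
p&3&5&3&7&11&17&3&5&41&3&5\\
f&5&9&12&9&7&33&53&18&81&144&249\\
\hline
k&5&9&17&9&21&33&53&33&81&161&249\\
\lambda&2&4&8&2&10&16&26&8&40&80&124\\
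m&2&2&2&4&2&2&2&4&2&2&2\\
\hline
\end{array}
$$
\end{table}

Schmidt and White \cite{SW} gave a numerical criterion for strong regularity. Assuming the generalized Riemann hypothesis, they treated the case where $H$ has index $2$ in $(\Z/e\Z)^\ast$. For prime $e$, Aubry and Langevin \cite{AL} removed the hypothesis from that case, at the cost of at most one exception. More recently, Feng, Hollmann, Li and Xiang \cite{FHLX} confirmed the conjecture for codes with a non-standard permutation automorphism group. The conjecture also matters for constructions. Momihara and Xiang \cite{MX} lifted each cyclotomic srg to an srg of negative Latin square type on $\F_{q^2}$, and they used the lift as a starter for infinite families. Any further sporadic example would give further families.

As far as we know, finiteness has not been established even for the sporadic examples of Hadamard type. Our main result establishes it in a much wider range, with no restriction on $p$, on the factorization of $e$, or on the index of $H$.

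\begin{theorem}\label{thm:main}
There is an absolute constant $e_0$ such that every sporadic cyclotomic srg of index $e\ge e_0$ satisfies
\[
\min(m,\lambda)>\exp\left(\frac{\log e}{(\log\log e)^{13}}\right)
\qquad\mbox{and}\qquad f\le(\log e)^5 .
\]
Only finitely many sporadic cyclotomic srgs have index less than $e_0$.
\end{theorem}

Thus Conjecture~\ref{con:SW} holds, up to finitely many exceptions, whenever $e/k$ is bounded and whenever $\lambda$ is bounded. An infinite set of counterexamples would have to produce infinitely many cyclic difference sets whose parameters belong to no classical family (Corollary~\ref{cor:known}). We do not prove the whole conjecture. The case where $m$ and $\lambda$ are both large remains open, and we do not determine the finite set of exceptions.

The proof runs as follows. Strong regularity confines the $p$-adic valuations of the relevant Gauss sums to an interval of length less than $\log_p e$. It also places $m$ and $k$ in $\pm H$. If $m$ is small, then $\pm H$ contains a small integer that is not a power of $p$. If $\lambda$ is small, then $k$ is the reduction modulo $e$ of a small quadratic integer. In either case $\pm H$ contains the image of a two-dimensional array of small algebraic integers. From this array we build a Riesz product which detects a valuation outside the permitted interval.

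The first step is due to Schmidt and White. Varying the parameter of a Riesz product in order to isolate its linear term is an idea that goes back to M\'ela \cite{Mela}. Products of squared moduli of trigonometric polynomials appear in \cite{Bourgain}, and the principle that uniquely decodable frequencies give a square-root gain also underlies \cite{DQI}.

All implied constants are absolute, and ``$e$ is large'' means that $e$ exceeds an absolute constant. We write
\[
\ell=\log_p e,\qquad \LL=\log\log e .
\]

\section{Background on Gauss sums and subdifference sets}

Let $\psi$ be the canonical additive character of $\F_q$. The restricted eigenvalues of $\Cay(\F_q,C_0)$ are the Gauss periods $\eta_i=\sum_{x\in C_i}\psi(x)$. They are rational integers because $\F_p^\ast\subseteq C_0$, and their sum is $-1$. For a nontrivial multiplicative character $\chi$ with $\chi^e=1$, the Gauss sum
\[
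G(\chi)=\sum_{x\in\F_q^\ast}\chi(x)\psi(x)=\sum_{i=0}^{e-1}\eta_i\chi(\omega^i)
\]
has absolute value $\sqrt q$.

Put $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $((x))=0$ for $x\in\Z$. Define
\begin{equation}\label{def:F}
F(j)=\sum_{t=0}^{f-1}\left(\!\!\left(\frac{p^tj}{e}\right)\!\!\right)\quad(j\in\Z/e\Z),
\qquad M=\max_j|F(j)| .
\end{equation}
Note that $F(pj)=F(j)$ and $F(-j)=-F(j)$. We use Stickelberger's theorem in the following form.

\begin{theorem}\label{thm:stick}{\em (\cite[Section 11.2]{BEW})}
Let $v$ be an extension of the $p$-adic valuation to the algebraic numbers, with $v(p)=1$. There is a character $\chi$ of $\F_q^\ast$ of order $e$ such that
\[
v(G(\chi^j))=\frac f2+F(j)\qquad\mbox{for all } j\not\equiv0\pmod e .
\]
\end{theorem}

The next lemma is essentially the necessity part of the criterion in \cite{SW}. We include its short proof.

\begin{lemma}\label{lem:SW}
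Suppose that $\Cay(\F_q,C_0)$ is strongly regular. Then its subdifference set is an $(e,k,\lambda)$ difference set, and the following hold.
\begin{itemize}
\item[(i)] $k-\lambda=p^a$ for an integer $a$ with $0\le a<\ell$.
\item[(ii)] $m=(e-1)/k$ is an integer, $k=\lambda m+1$, and $k^2-k+\lambda=\lambda e$.
\item[(iii)] $k$ and $m$ lie in $\pm H$.
\item[(iv)] $M\le a/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The periods take two values $\eta$ and $\eta'$. Name them so that $D=\{i\in\Z/e\Z\mid\eta_i=\eta\}$ has size $k\le e/2$. Let $\chi$ be as in Theorem~\ref{thm:stick}. For $j\not\equiv0\pmod e$ we have
\[
G(\chi^j)=(\eta-\eta')\chi^j(D),\qquad\mbox{where }\chi^j(D)=\sum_{i\in D}\chi^j(\omega^i).
\]
So $|\chi^j(D)|^2=q/(\eta-\eta')^2$ is independent of $j$. Hence $D$ is a difference set with $k-\lambda=q/(\eta-\eta')^2$. It follows that $\eta-\eta'=\pm p^\theta$ and $k-\lambda=p^a$, where $a=f-2\theta\ge0$. As $p^a\le k<e$, this gives (i).

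The algebraic integer $\chi^j(D)$ divides $p^a$, so $\theta\le v(G(\chi^j))\le\theta+a$. Now (iv) follows from Theorem~\ref{thm:stick}.

Counting differences gives $k(k-1)=\lambda(e-1)$, or equivalently $k(e-k)=(e-1)p^a$. Suppose that $p\mid k$. Then $p\nmid e-k$, so $e-k$ divides $e-1$. Since $e-k\ge e/2$, this forces $k=1$, which is absurd. Therefore $p\nmid k$ and $k\mid e-1$, and (ii) follows.

Finally, $-1=e\eta'\pm kp^\theta$ shows that $k\in\pm H$. Since $km\equiv-1\pmod e$, we obtain (iii).
\end{proof}

\begin{lemma}\label{lem:subfield}
In the situation of Lemma~\ref{lem:SW}, suppose that $k>1$. If $m$ is a power of $p$, or if $\lambda=1$, then the graph is a subfield example.
\end{lemma}

\begin{proof}
Since $1<k\le e/2$, we have $m\ge2$ and $\lambda\ge1$. Also $p^a=\lambda(m-1)+1$, so $a\ge1$. If $\lambda=1$ then $m=p^a$. We may therefore assume that $m=p^b$ with $b\ge1$.

From $e=\lambda m^2+m+1$ we get $(m-1)e=p^am^2-1$. That is,
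\[
e=\frac{p^{f_0}-1}{p^b-1},\qquad f_0=a+2b .
\]
As $e>km\ge p^{a+b}>p^{f_0/2}$, the order of $p$ modulo $e$ is exactly $f_0$. Write $f=sf_0$. The fractional parts of $p^t/e$, $0\le t<f_0$, add up to the $p$-ary digit sum of $p^b-1$ divided by $p-1$, which is $b$. Thus $F(1)=s(b-f_0/2)=-sa/2$, and Lemma~\ref{lem:SW}(iv) gives $s=1$. Hence $|C_0|=p^b-1$ and $C_0=\F_{p^b}^\ast$.
\end{proof}

\section{The Fourier coefficients of the valuation function}\label{sec3}

In this section and the next, we do not assume strong regularity. We assume only that $p^f\equiv1\pmod e$ and $-1\notin H$. Write $\E$ for the average over $j\in\Z/e\Z$, and put $\zeta=\exp(2\pi\sqrt{-1}/e)$ and $s=f/|H|$. For a function $W$ on $\Z/e\Z$, let $\widehat W(u)=\E\,W(j)\zeta^{-uj}$.

The finite Fourier expansion of the sawtooth function gives $\widehat F(0)=0$ and
\begin{equation}\label{eq:cot}
\widehat F(u)=\frac{s\sqrt{-1}}{2e}\sum_{h\in H}\cot\frac{\pi uh}{e}\qquad(u\ne0).
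\end{equation}
In particular,
\begin{equation}\label{eq:l1}
\sum_u|\widehat F(u)|\le\frac f{2e}\sum_{u=1}^{e-1}\left|\cot\frac{\pi u}e\right|\le f\log e .
\end{equation}

Define $\sigma$ on $\Z/e\Z$ to be $1$ on $H$, $-1$ on $-H$, and $0$ elsewhere. Let $X$ be the set of odd Dirichlet characters modulo $e$ that are trivial on $H$. Then $|X|=\varphi(e)/(2|H|)$ and $\sigma=|X|^{-1}\sum_{\xi\in X}\xi$. For a unit $u$, the partial fraction expansion of the cotangent turns (\ref{eq:cot}) into
\begin{equation}\label{eq:T}
\widehat F(u^{-1})=\frac{s\sqrt{-1}}{2\pi}\,T(u),\qquad\mbox{where }\
T(u)=\sum_{t\ge1}\frac{\sigma(tu)}t=\frac1{|X|}\sum_{\xi\in X}\xi(u)L(1,\xi).
\end{equation}
By Parseval's identity and the orthogonality of Dirichlet characters,
\begin{equation}\label{eq:L2}
M^2\ge\sum_{u\in(\Z/e\Z)^\ast}|\widehat F(u)|^2=\frac{sf}{2\pi^2}\cdot\frac1{|X|}\sum_{\xi\in X}|L(1,\xi)|^2>0 .
\end{equation}

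We need two classical facts, for which see \cite[Sections 11.1 and 11.2]{MV}. First, $|L(1,\xi)|\gg1/\log e$ for every nonprincipal character $\xi$ modulo $e$, with at most one exception. Second, Siegel's theorem gives $L(1,\xi)\gg e^{-1/4}$ for every real nonprincipal $\xi$ modulo $e$.

\begin{lemma}\label{lem:f}
If $e$ is large and $M\le\ell$, then $f\le(\log e)^5$.
\end{lemma}

\begin{proof}
Note that $\ell\le2\log e$. If $|X|=1$, then the character in $X$ is real and $f\ge\varphi(e)/2$. In that case (\ref{eq:L2}) gives $\varphi(e)e^{-1/2}\ll(\log e)^2$, which is false for large $e$. So $|X|\ge2$, and at least half of the characters in $X$ satisfy $|L(1,\xi)|\gg1/\log e$. Now (\ref{eq:L2}) gives $f\ll(\log e)^4$.
\end{proof}

\begin{lemma}\label{lem:coef}
If $e$ is large and $f\le(\log e)^5$, then $|\widehat F(u_0)|\gg1/\LL$ for some unit $u_0$.
\end{lemma}

\begin{proof}
Let $Y=(\log e)^{12}$, so that $Y^2<e$. For a unit $d$, the partial sums of $t\mapsto\sigma(td)$ are at most $f$ in absolute value. Hence the terms with $t>Y$ contribute $O(f/Y)$ to $T(d)$. With $\mu$ the M\"obius function, we obtain
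\[
\sum_{\substack{d\le Y\\ \gcd(d,e)=1}}\frac{\mu(d)}dT(d)
=\sum_{d,t\le Y}\frac{\mu(d)\sigma(dt)}{dt}+O\left(\frac{f\log Y}Y\right).
\]
The terms with $dt\le Y$ add up to $\sigma(1)=1$. At most $2f$ integers $n$ with $Y<n\le Y^2$ have $\sigma(n)\ne0$, and each has at most $2\sqrt n$ factorizations $n=dt$. So the other terms contribute $O(f/\sqrt Y)$. The left-hand side is therefore $1+O(1/\log e)$. Consequently $|T(d)|\gg1/\log Y$ for some unit $d$, and the lemma follows from (\ref{eq:T}).
\end{proof}

\section{Bounding valuations of Gauss sums via Riesz products}\label{sec4}

Throughout this section, $\gamma$ is a complex number of one of the following two kinds:
\begin{itemize}
\item[(A)] a rational integer $\gamma\ge2$ that is not a power of $p$;
\item[(B)] a root of $x^2-x+\lambda$, where $\lambda\ge2$ is an integer.
\end{itemize}
We suppose that there is a ring homomorphism
\[
\rho:\Z[\gamma]\to\Z/e\Z\qquad\mbox{with }\rho(\gamma)\in\pm H .
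\]
Our aim is the following theorem. By Theorem~\ref{thm:stick}, it says that some Gauss sum has valuation less than $f/2-\log_pe$.

\begin{theorem}\label{thm:gauss}
Suppose that $-1\notin H$, that $\gamma$ and $\rho$ are as above, and that $\log|\gamma|\le(\log e)/\LL^{13}$. If $e$ is large, then $M>\ell$.
\end{theorem}

We will use three properties of $\gamma$:
\begin{equation}\label{eq:gamma}
|\gamma|\ge\sqrt2;\qquad
\gamma^\alpha\ne p^\beta\ \ (\alpha,\beta\in\Z,\ \alpha\ge1);\qquad
|z|\ge\sqrt e\ \ (0\ne z\in\ker\rho).
\end{equation}
These are clear in case (A). In case (B) we have $\gamma\overline\gamma=\lambda$ and $\gamma+\overline\gamma=1$, so $|\gamma|=\sqrt\lambda$ and $\gamma,\overline\gamma$ are coprime. If $\gamma^\alpha$ were rational, it would equal $\overline\gamma^{\,\alpha}$ and hence be a unit, which is impossible. Finally, if $z\in\ker\rho$, then $|z|^2=z\overline z$ lies in $\Z\cap\ker\rho=e\Z$.

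By a {\it monomial} we mean a number $\gamma^\alpha p^\beta$ with integers $\alpha,\beta\ge0$. Its image under $\rho$ lies in $\pm H$. A {\it $(d,N)$-array}, where $1\le d\le2\log e$, is a family of monomials
\[
x_{i,r}=y_i+z_ry_i'\qquad(1\le i\le d,\ 1\le r\le N)
\]
of absolute value at most $e^{1/4}$, in which the complex numbers $y_i,y_i',z_r$ satisfy the following conditions for some $B\ge1$.
\begin{itemize}
\item[(a)] $1\le|z_r|\le B$ for all $r$, and $|z_r-z_{r'}|\ge1$ for $r\ne r'$.
\item[(b)] All $y_i'$ are nonzero. Either all $y_i$ are zero, or $|y_i|>|y_i'|$ for all $i$.
\item[(c)] The nonzero members of the list $y_1,\ldots,y_d,y_1',\ldots,y_d'$, which we call the {\it scales}, can be ordered so that each is at least $20B$ times as large as the next in absolute value.
\end{itemize}

The key lemma says that each row of an array forces a deviation of about $\sqrt N$ in $F$, whatever the other elements of $H$ may be.

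\begin{lemma}\label{lem:key}
Suppose that $e$ is large, that $f\le(\log e)^5$, and that a $(d,N)$-array exists. Then
\[
M\gg\frac{d\sqrt N}{\LL^3}.
\]
\end{lemma}

\begin{proof}
Let $u_0$ be the unit given by Lemma~\ref{lem:coef}, and put $A=|\widehat F(u_0)|$. For $z\in\Z[\gamma]$, let $E_z$ be the character $j\mapsto\zeta^{u_0\rho(z)j}$ of $\Z/e\Z$. Since $F$ is odd and $H$-invariant, the numbers $c_{i,r}=\widehat F(u_0\rho(x_{i,r}))/A$ have absolute value $1$. Define
\[
P_i=\frac1{\sqrt N}\sum_{r=1}^Nc_{i,r}E_{x_{i,r}} .
\]
Then $\E\,F\overline{P_i}=A\sqrt N$. As $F$ is real, it follows that
\begin{equation}\label{eq:corr}
\E\,(F\cdot\mathrm{Re}\,P_i)=A\sqrt N .
\end{equation}
For $\epsilon=\pm1$, put
\begin{equation}\label{eq:Phi}
\Phi_i^\epsilon=\frac{|1+\epsilon P_i|^2}2-1
=\epsilon\,\mathrm{Re}\,P_i+\frac1{2N}\sum_{r\ne r'}c_{i,r}\overline{c_{i,r'}}\,E_{x_{i,r}-x_{i,r'}},
\end{equation}
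and form the product
\[
R^\epsilon(\tau)=\prod_{i=1}^d(1+\tau\Phi_i^\epsilon)=\sum_{\nu=0}^dR_\nu^\epsilon\,\tau^\nu .
\]
Since $\Phi_i^\epsilon\ge-1$, the function $R^\epsilon(\tau)$ is nonnegative for $0\le\tau\le1$. We first prove that
\begin{equation}\label{eq:claim}
\E\,R_\nu^\epsilon=0\quad\mbox{and}\quad|\widehat{R_\nu^\epsilon}(u)|\le2^\nu
\qquad\mbox{for all $\nu\ge1$ and all $u$.}
\end{equation}

Each term of $1+\Phi_i^\epsilon$ is a multiple of some $E_z$. We call $z$ its {\it frequency}, and the absolute value of the coefficient its {\it weight}. The terms are as follows.
\[
\begin{array}{|c|c|c|}
\hline
\mbox{type}&\mbox{frequency}&\mbox{weight}\\
\hline
\mbox{constant}&0&1\\
\pm r&\pm y_i\pm z_ry_i'\ \ \mbox{(equal signs)}&1/(2\sqrt N)\\
(r,r'),\ r\ne r'&(z_r-z_{r'})y_i'&1/(2N)\\
\hline
\end{array}
\]
A {\it selection} consists of one term for each $i$. Its frequency is the sum of their frequencies, its weight is the product of their weights, and its {\it degree} is the number of nonconstant terms chosen. The table expresses the frequency of a selection as a linear combination of the scales, and we call the coefficients its {\it digits}. By (a), every digit has absolute value at most $2B$, and every nonzero digit has absolute value at least $1$. By (c), the total contribution of the scales smaller than a given scale $y$ is at most
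\[
2B|y|\sum_{t\ge1}(20B)^{-t}<\frac{|y|}9
\]
in absolute value. This has two consequences.
\begin{itemize}
\item[(1)] A selection of positive degree has nonzero frequency.
\item[(2)] If two selections have the same frequency and the same digits at all scales larger than $y$, then their digits at $y$ differ by less than $1$.
\end{itemize}

Fix $z\in\C$. We arrange the selections of frequency $z$ as the leaves of a rooted tree, by revealing them one scale at a time in decreasing order. At the scale $y_i$, if it is nonzero, we reveal the digit and label the edge by $1$. At the scale $y_i'$ we reveal the $i$th term. We label that edge by $1$ if the term is constant, and by half its weight otherwise. The product of the labels along the path to a leaf is then $2^{-\mathrm{degree}}\cdot\mathrm{weight}$.

We claim that the labels on the edges leaving any vertex add up to at most $1$. At the scale $y_i$ the digit lies in $\{0,\pm1\}$, so by (2) there is only one edge. At the scale $y_i'$, the digits of the available terms are at mutual distance less than $1$, again by (2). If the constant term is available, then no other term is. Otherwise, by (a), there is at most one available term of type $+r$ and at most one of type $-r$, and for each $r$ there is at most one of type $(r,r')$. Their weights add up to at most $1/\sqrt N+1/2\le2$. This proves the claim. By induction on the depth of the tree,
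\begin{equation}\label{eq:tree}
\sum_{\mbox{\scriptsize selections of frequency }z}2^{-\mathrm{degree}}\cdot\mathrm{weight}\le1 .
\end{equation}

The frequencies of any two selections lie in $\Z[\gamma]$ and differ by at most $4de^{1/4}<\sqrt e$. By (\ref{eq:gamma}), they give the same character of $\Z/e\Z$ only if they are equal. Therefore (\ref{eq:claim}) follows from (1) and (\ref{eq:tree}).

Now consider the real polynomial
\[
Q^\epsilon(\tau)=\E\,(F\cdot R^\epsilon(\tau))=\sum_{\nu=0}^dq_\nu^\epsilon\,\tau^\nu .
\]
For $0\le\tau\le1$, the function $R^\epsilon(\tau)$ is nonnegative with mean $1$, so $|Q^\epsilon(\tau)|\le M$. Put $S=\sum_u|\widehat F(u)|$. By (\ref{eq:claim}), we have $|q_\nu^\epsilon|\le2^\nu S$ for $\nu\ge1$. Let $J$ be the least positive integer with $2^J\ge S/A$. By (\ref{eq:l1}) and Lemma~\ref{lem:coef}, we have $J\ll\LL$. For $0\le\tau\le1/4$,
\[
\Big|\sum_{\nu>J}q_\nu^\epsilon\,\tau^\nu\Big|\le2^{-J}S\le A\le M .
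\]
So the truncation of $Q^\epsilon$ to degree $J$ is bounded by $2M$ on $[0,1/4]$.

Markov's inequality \cite[Section 5.1]{BE} states that if a polynomial of degree at most $J$ is bounded by $K$ on an interval of length $w$, then its derivative is bounded by $2J^2K/w$ there. Applying it at $\tau=0$, we get $|q_1^\epsilon|\le16J^2M$. On the other hand, the second summand in (\ref{eq:Phi}) does not depend on $\epsilon$, so (\ref{eq:corr}) gives
\[
q_1^{+1}-q_1^{-1}=2dA\sqrt N .
\]
Hence $dA\sqrt N\le16J^2M$. As $A\gg1/\LL$ and $J\ll\LL$, the lemma follows.
\end{proof}

It remains to construct arrays. We want to use $N$ powers of $\gamma$, rescaled by powers of $p$ so that they have comparable size. These rescaled powers may be extremely close together, for instance when $\gamma$ is very near a power of $p$. This is the reason for allowing two scales in each row.

\begin{lemma}\label{lem:array}
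Let $N\ge2$ be an integer. Suppose that $\ell\ge20$ and $|\gamma|^{3N^2}\le e^{1/20}$. Then there is a $(d,N)$-array with $d\gg\ell/\log N$.
\end{lemma}

\begin{proof}
Put $t_0=\lfloor\ell/10\rfloor$ and $\kappa=1/(100N^2)$. Since $\ell\ge20$ and $|\gamma|^2\ge2$, we have
\begin{equation}\label{eq:room}
(2|\gamma|^N)^N\le e^{1/20}\le p^{t_0},\qquad p^{2t_0+1}\le e^{1/4}.
\end{equation}
We first find numbers
\[
g_r=b+\delta z_r\qquad(1\le r\le N),
\]
with $b\in\{0,1\}$ and $\delta\ne0$, that have the following properties. Each $g_rp^{t_0}$ is a monomial, and $|g_r|\le p$. The $z_r$ satisfy (a) with some $B\le100pN^2$. If $b=1$, then $|\delta|\le1/(20B)$.

{\it Case 1: there are integers $\alpha,\beta$ with $1\le\alpha\le N$ such that $g=\gamma^\alpha p^{-\beta}$ satisfies $|g-1|<\kappa$.} By (\ref{eq:gamma}), $g\ne1$. Take
\[
g_r=g^r,\quad b=1,\quad\delta=\frac{g-1}2,\quad z_r=2(1+g+\cdots+g^{r-1}),\quad B=3N .
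\]
For $0\le t\le N$ we have $|g^t-1|\le2N\kappa\le1/50$. This gives (a) and $|g_r|\le p$. Also $|\delta|\le1/(200N^2)\le1/(20B)$. Finally $p^\beta\le2|\gamma|^N$, so $\beta r\le t_0$ by (\ref{eq:room}), and $g_rp^{t_0}$ is a monomial.

{\it Case 2: there are no such $\alpha,\beta$.} Choose the integer $\beta_r$ so that $g_r=\gamma^rp^{-\beta_r}$ satisfies $1\le|g_r|<p$. Then $\beta_r\le t_0$ by (\ref{eq:room}). For $r>r'$, the assumption of this case gives
\[
|g_r-g_{r'}|\ge|g_r/g_{r'}-1|\ge\kappa .
\]
So we may take $b=0$, $\delta=\kappa$, $z_r=g_r/\kappa$ and $B=p/\kappa$.

In both cases, put $w=\log_p(20B)$ and $\Delta=-\log_p|\delta|$. Note that $w\ll\log N$. Let $\{t_1,\ldots,t_d\}$ be a maximal set of integers in $[t_0,2t_0]$ such that
\[
|t_i-t_{i'}|\ge w\quad\mbox{and}\quad|t_i-t_{i'}-\Delta|\ge w\qquad\mbox{for all }i\ne i' .
\]
Each $t_i$ excludes at most $3(2w+1)$ integers, itself included. Therefore
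\[
\frac{t_0+1}{6w+3}\le d\le t_0+1\le2\log e,
\]
and in particular $d\gg\ell/\log N$. Set
\[
y_i=bp^{t_i},\qquad y_i'=\delta p^{t_i},\qquad x_{i,r}=y_i+z_ry_i'=g_rp^{t_i}.
\]
The $x_{i,r}$ are monomials, and they have absolute value at most $e^{1/4}$ by (\ref{eq:room}). Conditions (b) and (c) follow from the choice of the $t_i$, together with the inequality $\Delta\ge w$ when $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Suppose that $M\le\ell$. By Lemma~\ref{lem:f}, we have $f\le(\log e)^5$, so Lemma~\ref{lem:key} applies.

Assume first that $\ell<20$. Put $d=\lfloor(\log e)/(36\log|\gamma|)\rfloor$, so that $\LL^{13}\ll d\le2\log e$. Since $|\gamma|^9\ge20$, the monomials $x_{i,1}=\gamma^{9i}$, $1\le i\le d$, form a $(d,1)$-array with $y_i=0$, $y_i'=\gamma^{9i}$ and $z_1=B=1$. Hence $M\gg\LL^{10}$. This contradicts $M<20$ when $e$ is large.

Assume next that $\ell\ge20$, and put $N=\lfloor\LL^{25/4}\rfloor$. Then
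\[
3N^2\log|\gamma|\le\frac{3\log e}{\LL^{1/2}}\le\frac{\log e}{20}
\]
for large $e$. Lemmas~\ref{lem:array} and \ref{lem:key} now give
\[
M\gg\frac{\ell\sqrt N}{\LL^3\log N}\gg\ell\cdot\frac{\LL^{1/8}}{\log\LL}.
\]
This contradicts $M\le\ell$ when $e$ is large.
\end{proof}

\section{Sporadic cyclotomic strongly regular graphs}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Cay(\F_q,C_0)$ be sporadic. Then $-1\notin H$, so $M>0$ by (\ref{eq:L2}). Lemma~\ref{lem:SW} gives
\[
0<M\le a/2<\ell .
\]
In particular $a\ge1$, and so $k>1$. By Lemma~\ref{lem:subfield}, $m$ is not a power of $p$ and $\lambda\ge2$.

For a given $e$, there are finitely many possibilities for $p$, because $p\le p^a<e$. For given $e$ and $p$, the inequality (\ref{eq:L2}) bounds $f$, because $M<\ell$. This proves the last assertion of the theorem.

Now let $e$ be large, and put $Z=\exp((\log e)/\LL^{13})$. The bound $f\le(\log e)^5$ is Lemma~\ref{lem:f}.

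Suppose that $m\le Z$. Take $\gamma=m$, which is of kind (A), and let $\rho$ be reduction modulo $e$. By Lemma~\ref{lem:SW}(iii), $\rho(\gamma)\in\pm H$. Theorem~\ref{thm:gauss} gives $M>\ell$, a contradiction.

Suppose that $\lambda\le Z$. Take for $\gamma$ a root of $x^2-x+\lambda$. It is of kind (B), and $|\gamma|=\sqrt\lambda\le Z$. By Lemma~\ref{lem:SW}(ii), $k^2-k+\lambda\equiv0\pmod e$. So there is a ring homomorphism $\rho:\Z[\gamma]\to\Z/e\Z$ with $\rho(\gamma)=k$, and $k\in\pm H$ by Lemma~\ref{lem:SW}(iii). Again Theorem~\ref{thm:gauss} gives $M>\ell$, a contradiction.
\end{proof}

Since $|H|\le f$, the following corollary is immediate.

\begin{corollary}\label{cor:finite}
For each constant $K$, only finitely many sporadic cyclotomic srgs satisfy at least one of the following conditions:
\begin{itemize}
\item[(i)] $e/k\le(\log e)^K$;
\item[(ii)] $\lambda\le(\log e)^K$;
\item[(iii)] $[(\Z/e\Z)^\ast:\langle p\rangle]\le K$.
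\end{itemize}
In particular, only finitely many sporadic cyclotomic srgs are of Hadamard type.
\end{corollary}

The order $k-\lambda$ of a subdifference set is a power of $p$, so it is coprime to $e$. The classical difference sets with this coprimality property are those with Singer parameters, those with Hadamard parameters, and the biquadratic and octic residue difference sets, with or without zero. See \cite{JS} and \cite[Chapter 6]{BJL}.

\begin{corollary}\label{cor:known}
Only finitely many sporadic cyclotomic srgs have a subdifference set with the parameters of a member of one of these families.
\end{corollary}

\begin{proof}
Suppose that the parameters are those of the Singer difference set in $\mathrm{PG}(n,r)$, with $n\ge2$. Then $m=r$ and $p^a=r^{n-1}$. So $m$ is a power of $p$, and the graph is a subfield example by Lemma~\ref{lem:subfield}. In all the other families $e\le8k+1$, and Corollary~\ref{cor:finite}(i) applies.
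\end{proof}

\section{Remarks on the remaining case}

The only ineffective step above is the use of Siegel's theorem in Lemma~\ref{lem:f}, and it is needed only when $H$ has index $2$. Recent preprints exclude Landau--Siegel zeros with effective constants \cite{OpenAI,Kerr,Granville}. That result gives $|L(1,\xi)|\gg1/\log e$ for every nonprincipal $\xi$, and so makes $e_0$ effectively computable. Nothing else in this paper depends on it. Our constants are too large for a direct search up to $e_0$.

The lift in \cite{MX} of a cyclotomic srg is a Cayley graph on $\F_{q^2}$ whose connection set contains a proportion $k/e$ of the nonzero elements. By Corollary~\ref{cor:finite}, for each $\varepsilon>0$ only finitely many sporadic examples yield a starter with $k/e\ge\varepsilon$.

Finally, the parameters of any cyclotomic srg with $k>1$ satisfy
\[
\lambda(m-1)=p^a-1,\qquad e=\lambda m^2+m+1 .
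\]
Theorem~\ref{thm:main} leaves open the case where both factors $\lambda$ and $m-1$ of $p^a-1$ are large, for example both at least $e^{1/10}$. There the two numbers $\gamma$ used above are too big to give arrays with $N$ large, and the loss of $\LL^3$ in Lemma~\ref{lem:key} can no longer be absorbed. Excluding this case would show that there are only finitely many sporadic cyclotomic srgs altogether.

\begin{thebibliography}{99}

\bibitem{AL} Y. Aubry, P. Langevin, On the semiprimitivity of cyclic codes, in: {\it Algebraic Geometry and its Applications}, World Scientific, 2008, 284--293.

\bibitem{BEW} B. C. Berndt, R. J. Evans, K. S. Williams, {\it Gauss and Jacobi Sums}, Wiley, 1998.

\bibitem{BJL} T. Beth, D. Jungnickel, H. Lenz, {\it Design Theory}, Vol.~I, 2nd ed., Cambridge University Press, 1999.

\bibitem{BE} P. Borwein, T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities}, Springer, 1995.

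\bibitem{Bourgain} J. Bourgain, On the spectral type of Ornstein's class one transformations, {\it Israel J. Math.} {\bf 84} (1993), 53--63.

\bibitem{BH} A. E. Brouwer, W. H. Haemers, {\it Spectra of Graphs}, Springer, 2012.

\bibitem{FHLX} T. Feng, H. D. L. Hollmann, W. Li, Q. Xiang, The permutation automorphism groups of irreducible cyclic codes, arXiv:2603.01904.

\bibitem{Granville} A. Granville, Consequences of ``No Siegel zeros'', arXiv:2611.40179.

\bibitem{DQI} S. P. Jordan et al., Optimization by decoded quantum interferometry, arXiv:2408.08292.

\bibitem{JS} D. Jungnickel, B. Schmidt, Difference sets: an update, in: {\it Geometry, Combinatorial Designs and Related Structures}, Cambridge University Press, 1997, 89--112.

\bibitem{Kerr} B. Kerr, A simpler proof that there are no Landau--Siegel zeros, arXiv:2610.21099.

\bibitem{Mela} J.-F. M\'ela, Mesures $\varepsilon$-idempotentes de norme born\'ee, {\it Studia Math.} {\bf 72} (1982), 131--149.

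\bibitem{MWX} K. Momihara, Q. Wang, Q. Xiang, Cyclotomy, difference sets, sequences with low correlation, strongly regular graphs, and related geometric substructures, arXiv:1809.03007.

\bibitem{MX} K. Momihara, Q. Xiang, Lifting constructions of strongly regular Cayley graphs, {\it Finite Fields Appl.} {\bf 26} (2014), 86--99.

\bibitem{MV} H. L. Montgomery, R. C. Vaughan, {\it Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{OpenAI} OpenAI, Uniform exclusion of Landau--Siegel zeros, preprint, October 2026.

\bibitem{SW} B. Schmidt, C. White, All two-weight irreducible cyclic codes?, {\it Finite Fields Appl.} {\bf 8} (2002), 1--17.

\end{thebibliography}

\end{document}
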